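\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\toinp}{\xrightarrow{\ \Pv\ }}
\newcommand{\toindis}{\xrightarrow{\ d\ }}

\title{First Passage Percolation on Inhomogeneous Random Graphs:\\
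a First Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kolossv\'ary and Komj\'athy on the
joint limit of the weight and the hopcount of the shortest path between two
uniform vertices of a sparse inhomogeneous random graph with exponential edge
weights. Harris' inequality bounds from below the probability that a given
path is the shortest one. These lower bounds add up to the whole probability
that the two vertices are connected, so they are sharp. Only expected numbers
of paths are computed. The proof covers every vertex space. It also shows that
the centering must in general use the top eigenvalue of the finite model, and
determines exactly when the limiting eigenvalue may be used instead.
\end{abstract}

\section{Introduction and the main results}\label{sec:intro}

In first passage percolation (FPP) the edges of a graph carry random weights,
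and one looks for the lightest path between two vertices. The basic questions
are how much this path weighs and how many edges it has; the latter number is
the hopcount. Kolossv\'ary and Komj\'athy \cite{KK} answered both for the
inhomogeneous random graph of Bollob\'as, Janson and Riordan \cite{BJR} with
exponential weights.

Their proof grows two shortest-weight trees until they collide. It needs a
coupling with large multi-type branching processes, a thinning procedure, a
central limit theorem for generations, a Poisson limit for the collision edges
and an approximation by finite-type kernels. The proof below needs none of
these. The model is defined in Subsection~\ref{sub:model} and the theorem is
stated in Subsection~\ref{sub:results}. Subsection~\ref{sub:sketch} explains
the idea, and Subsection~\ref{sub:related} compares it with earlier work.

\subsection{The model}\label{sub:model}

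Let $\CS$ be a separable metric space with a Borel probability measure $\mu$.
For each $n$, the vertices $i\in[n]=\{1,\dots,n\}$ have types $x_i\in\CS$,
which may be random and may depend on $n$. We assume only that
$\nu_n=\frac1n\sum_i\delta_{x_i}$ converges weakly to $\mu$, in probability.
Such data are called a \emph{vertex space}. A \emph{kernel} is a symmetric
measurable function $\kappa:\CS^2\to[0,\infty)$. Given the types, the graph
$G(n,\kappa)$ contains each pair $ij$ with probability
$\min\{\kappa(x_i,x_j)/n,1\}$, and each edge receives an $\Exp(1)$ weight
$X_{ij}$, all independently. We put $X_{ij}=\infty$ for an absent edge.

\begin{assumption}\label{ass}
The kernel is bounded by a constant $K$ and is continuous
$\mu\times\mu$-almost everywhere. It is irreducible: if $\kappa=0$ a.e.\ on
$S\times(\CS\setminus S)$, then $\mu(S)\in\{0,1\}$. Finally, for some $\la>0$,
\begin{equation}\label{eq:hom}
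\int_\CS\kappa(x,y)\dd\mu(y)=c:=\la+1\qquad\text{for a.e. }x .
\end{equation}
\end{assumption}

This covers all kernels of \cite[Theorem 1.4]{KK}, where $\la$ is written
$\widetilde\la$ and uniform continuity is required. (Numbering and hypotheses
from \cite{KK} refer to the arXiv version.) That theorem allows
quasi-irreducible kernels, which are irreducible on some $\CS'\times\CS'$ and
zero elsewhere. But \eqref{eq:hom} forces $\mu(\CS')=1$, so these kernels are
irreducible.

We always take $n>K$. The \emph{mean matrix} is
\[
M=\bigl(\kappa(x_i,x_j)/n\bigr)_{i,j\in[n]},
\]
diagonal included. We write $c_n=\la_n+1$ for its largest eigenvalue. The
abbreviation whp means with probability tending to $1$, and $\Phi$ is the
standard normal distribution function.

\subsection{Main results}\label{sub:results}

Let $u,v$ be independent uniform vertices, and write $u\conn v$ if they are
connected. On this event the path of least weight between them is a.s.\ unique.
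Let $\CP_n$ be its weight and $\CH_n$ its number of edges, and for $x>0$ put
\[
\Xi_n(x)=\left(\frac{\CH_n-\frac{x+1}{x}\log n}{\sqrt{\frac{x+1}{x}\log n}},\;
\CP_n-\frac1x\log n\right).
\]
(For $x\le0$ put $\Xi_n(x)=0$; this plays no role.)

To describe the limit, take a Galton--Watson tree with $\Poi(c)$ offspring and
independent $\Exp(1)$ edge weights. Its survival probability $\rho$ is the
positive root of $1-\rho=e^{-c\rho}$. Let $\CZ_r$ be its $r$-th generation,
let $\tau_a$ be the weight of the path from the root to $a$, and put
\begin{equation}\label{eq:W}
W_r=\sum_{a\in\CZ_r}e^{-\la\tau_a},\qquad W=\lim_{r\to\infty}W_r .
\end{equation}
The limit exists by Lemma~\ref{lem:bp}. Let $Z,E,\hat W,\hat W'$ be
independent, where $Z$ is standard normal, $E$ is $\Exp(1)$, and
$\hat W,\hat W'$ have the law of $W$ given $W>0$. Define
\begin{equation}\label{eq:L}
L=\frac1\la\log\frac{\la E}{(\la+1)\hat W\hat W'} .
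\end{equation}
This variable is real valued and has a density.

\begin{theorem}[Hopcount and shortest weight]\label{thm:main}
Consider any vertex space and any kernel satisfying Assumption~\ref{ass}. Then
$\la_n\toinp\la$ and $\Pv(u\conn v)\to\rho^2$. Moreover:
\begin{enumerate}
\item[(i)] Conditioned on $u\conn v$, we have $\Xi_n(\la_n)\toindis(Z,L)$.
\item[(ii)] Conditioned on $u\conn v$, we have $\Xi_n(\la)\toindis(Z,L)$ if
and only if
\begin{equation}\label{eq:rate}
(\la_n-\la)\log n\toinp0 .
\end{equation}
\item[(iii)] Condition \eqref{eq:rate} holds if the types are i.i.d.\ with law
$\mu$. It also holds if $\CS$ is finite and every type $x$ has $\mu\{x\}>0$
and $(\nu_n\{x\}-\mu\{x\})\log n\toinp0$.
\end{enumerate}
\end{theorem}

The convergence in (ii) is the assertion of \cite[Theorem 1.4]{KK}. It is
stated there without condition \eqref{eq:rate}. By (ii) we obtain it for every
vertex space for which it is true, and (i) gives the correct form for the
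others. Such other vertex spaces do exist.

\begin{remark}\label{rem:example}
Take two types of mass $1/2$ each, with $\kappa(1,1)=\kappa(2,2)=3$ and
$\kappa(1,2)=1$, so that $\la=1$. If $(\frac12+\varepsilon_n)n$ vertices have
type $1$, then $c_n=\frac12\bigl(3+\sqrt{1+32\varepsilon_n^2}\bigr)$. For
$\varepsilon_n\sim(\log n)^{-1/4}$ this gives $(\la_n-\la)\log n\to\infty$.
By (i), $\CP_n-\la^{-1}\log n$ then tends to $-\infty$ in probability, given
$u\conn v$.
\end{remark}

The separate result of \cite{KK} on diverging average degree is not treated
here.

\subsection{Sketch of the proof}\label{sub:sketch}

Reveal the neighborhoods of $u$ and $v$ up to a fixed graph distance $r$. They
look like two independent branching processes. Let $\alpha$ and $\beta$ be
their values of $W_r$. Counting walks with powers of $M$ shows that paths from
$u$ to $v$ of weight $\la_n^{-1}\log n+s$ occur with expected density
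$c\alpha\beta e^{\la s}$. In this count the number of edges is essentially a
Poisson variable of large mean, which accounts for the normal limit.

Such a path is the shortest one if it has no shortcut. By Harris' inequality
the probability of this is at least about $e^{-\Sigma}$, where $\Sigma$ is the
expected number of shortcuts, however they overlap. The same count of walks
gives $\Sigma\approx\frac c\la\alpha\beta e^{\la s}$ for large $r$. Hence the
density of $\CP_n-\la_n^{-1}\log n$ is asymptotically at least
\[
c\alpha\beta e^{\la s}\exp\Bigl(-\frac c\la\alpha\beta e^{\la s}\Bigr).
\]
If $\alpha\beta>0$, this function integrates to $1$. If $\alpha\beta=0$, then
$u$ and $v$ are not connected. So no matching upper bound has to be proved.

Section~\ref{sec:bp} treats the branching process and the count of walks, and
Section~\ref{sec:embed} the two neighborhoods. The lower bound is proved in
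Section~\ref{sec:connect} and the theorem in Section~\ref{sec:proof}.

\subsection{Related work}\label{sub:related}

Janson \cite{Jan} studied FPP on the complete graph by exploring it in order
of distance from a vertex. Bhamidi, van der Hofstad and Hooghiemstra used two
colliding explorations for the Erd\H os--R\'enyi graph \cite{BHH11}, which is
the argument extended in \cite{KK}, and later for the configuration model with
general weights \cite{BHH17}. Dey and Kim \cite{DK} combine colliding
explorations with a spectral gap of the finite kernel, in a regime of
diverging degrees.

For the Erd\H os--R\'enyi graph there are two proofs by counting paths. Daly,
Schulte and Shneer \cite{DSS} discard short paths that are crossed by other
short paths, and compute all factorial moments of the number that remain. The
work closest to ours is that of Ma and Maillard \cite{MM}, partly inspired by
Kistler, Schertzer and Schmidt \cite{KSS}. They condition on graph-distance
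neighborhoods of the endpoints and count the paths that join them. We take
this set-up from them. They then apply the Chen--Stein method, which requires
a second moment estimate over pairs of overlapping paths. Both \cite{DSS} and
\cite{MM} allow general weights and find the whole point process of nearly
optimal paths, which we do not attempt. For the optimal path alone, our
one-sided argument removes the Poisson approximation of the path count and all
its moments beyond the first. It does not need the giant component theorem
either.

The ingredients of this argument are classical. The martingale \eqref{eq:W} is
that of Kingman and Biggins \cite{Kin,Big}. Certifying a shortest path by a
potential is linear programming duality. The lower bound from Harris'
inequality \cite{Har} is the easy half of Janson's inequality, see
\cite[Chapter 8]{AS}, and in lattice FPP Harris' inequality is applied to the
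event that a given path is the geodesic in \cite{DEP}. Passing from a lower
bound of full mass to a limit is the portmanteau theorem. What is offered as
new is their combination.

\section{The branching process and the mean matrix}\label{sec:bp}

\subsection{The martingale}

Put $\eta_r=\max_{a\in\CZ_r}e^{-\la\tau_a}$, with $\max\emptyset=0$.

\begin{lemma}[Martingale limit]\label{lem:bp}
Almost surely $W_r$ converges to a finite limit $W$ and $\eta_r\to0$.
Moreover, $\Pv(W>0)=\rho$.
\end{lemma}

\begin{proof}
The points $\tau_a$, $a\in\CZ_1$, form a Poisson process of intensity
$ce^{-t}\dd t$. Hence $\Ev W_1=c/(1+\la)=1$ and
\[
\operatorname{Var}W_1=\Ev\sum_{a\in\CZ_1}e^{-2\la\tau_a}=\frac{c}{1+2\la}=:q<1 .
\]
By the branching property, $W_r$ is a martingale,
$\Ev\sum_{a\in\CZ_r}e^{-2\la\tau_a}=q^r$ and $\Ev(W_{r+1}-W_r)^2=q^{r+1}$.
So $\Ev\sum_r\eta_r^2<\infty$, and $W_r$ converges a.s.\ and in $L^2$. In
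particular $\Ev W=1$, so $p=\Pv(W>0)$ is positive. Finally, $W=0$ exactly when
the corresponding limit vanishes for every child of the root. Thus
$1-p=e^{-cp}$, and $p=\rho$.
\end{proof}

\subsection{Counting walks}

\emph{From here until Subsection~\ref{sub:random} the types are deterministic
and $\nu_n\to\mu$.} All estimates are for large $n$, and $C$ denotes a
constant that may change from line to line.

Give $\R^n$ the inner product $\langle f,g\rangle=\frac1n\sum_if_ig_i$. Since
$M$ is symmetric with nonnegative entries, its eigenvalues satisfy
$c_n=\theta_1\ge\dots\ge\theta_n\ge-c_n$, and $c_n$ has a nonnegative unit
eigenvector $\phi$. Let $d=M\one$ be the vector of row sums.

\begin{lemma}[Spectral gap]\label{lem:gap}
We have $c_n\to c$, $\limsup_n\theta_2<c$, $\|d-c\one\|\to0$ and
$\|\phi-\one\|\to0$.
\end{lemma}

\begin{proof}
The integral operator $T_\kappa$ with kernel $\kappa$ on $L^2(\mu)$ is compact
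and self-adjoint. By \eqref{eq:hom}, $T_\kappa\one=c\one$ and
\[
c\|f\|_{L^2(\mu)}^2-\langle f,T_\kappa f\rangle_{L^2(\mu)}
=\frac12\iint\kappa(x,y)\bigl(f(x)-f(y)\bigr)^2\dd\mu(x)\dd\mu(y).
\]
If the right side vanishes, then irreducibility, applied to the sets
$\{f\le t\}$, shows that $f$ is a.e.\ constant. So $c$ is the largest
eigenvalue of $T_\kappa$, and it is simple and isolated.

By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, some
probability space $\Omega$ carries variables $Y_n\sim\nu_n$ and $Y\sim\mu$
with $Y_n\to Y$ a.s. Enlarging $\Omega$, we may write $Y_n=x_{I_n}$ with $I_n$
uniform on $[n]$. Let $T_n$ and $T$ be the operators on $L^2(\Omega)$ with
kernels $\kappa(Y_n(\omega),Y_n(\omega'))$ and $\kappa(Y(\omega),Y(\omega'))$.
The first acts as $M$ on functions of $I_n$, the second acts as $T_\kappa$ on
functions of $Y$, and each vanishes on the respective orthogonal complement.
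By a.e.\ continuity and bounded convergence, $T_n\to T$ in Hilbert--Schmidt
norm, hence in operator norm. The min--max principle gives the first two
claims, and $\|d-c\one\|=\|(T_n-T)\one\|\to0$. Lastly,
\[
(c_n-\theta_2)\,\bigl\|\one-\langle\one,\phi\rangle\phi\bigr\|
\le\|M\one-c_n\one\|\to0 .
\]
As $\one$ and $\phi$ are nonnegative unit vectors, $\|\phi-\one\|\to0$.
\end{proof}

A \emph{walk} of length $k\ge1$ is any sequence
$\gamma=(\gamma_0,\dots,\gamma_k)$ in $[n]$. It is a \emph{path} if its
vertices are distinct. Put $p(\gamma)=\prod_mM_{\gamma_{m-1}\gamma_m}$. The
weight $w(\gamma)=\sum_mX_{\gamma_{m-1}\gamma_m}$ of a path is finite when all
its edges are present, and it has density $p(\gamma)t^{k-1}e^{-t}/(k-1)!$ on
$(0,\infty)$. We sum this expression over all walks from $i$ to $j$. For an
interval $J\subseteq\mathbb N=\{1,2,\dots\}$, let
\[
g^J_{ij}(t)=\sum_{k\in J}(M^k)_{ij}\frac{t^{k-1}e^{-t}}{(k-1)!},
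\qquad
V_{ij}(h)=\int_0^{\max\{h,0\}}g_{ij}^{\mathbb N}(t)\dd t .
\]
The expected number of paths from $i$ to $j$ of weight less than $h$ is at
most $V_{ij}(h)$.

\begin{lemma}[Expected number of walks]\label{lem:walks}
Uniformly in $i,j\in[n]$, $k\ge1$, $t>0$, $h\in\R$ and intervals
$J\subseteq\mathbb N$,
\begin{gather}
(M^k)_{ij}\le Cc_n^k/n,\qquad V_{ij}(h)\le Ce^{\la_nh}/n,\label{eq:crude}\\
g^J_{ij}(t)=\frac{c_ne^{\la_nt}}{n}
\Bigl(\phi_i\phi_j\,\Pv\bigl(1+\Poi(c_nt)\in J\bigr)+O(t^{-1/2})\Bigr),
\label{eq:density}\\
V_{ij}(h)=\Bigl(\frac c\la\phi_i\phi_j+o(1)\Bigr)\frac{e^{\la_nh}}{n}
\qquad\text{as }n,h\to\infty.\label{eq:sharp}
\end{gather}
\end{lemma}

\begin{proof}
Fix $i,j$. Put $\sigma_k=n(M^k)_{ij}/c_n^k$ and $\pi_k=\Pv(1+\Poi(c_nt)=k)$,
so that
\begin{equation}\label{eq:poisson}
g^J_{ij}(t)=\frac{c_ne^{\la_nt}}{n}\sum_{k\in J}\pi_k\sigma_k .
\end{equation}
Clearly $\sigma_1\le K/c_n$. Take orthonormal eigenvectors
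$\phi=\phi^1,\dots,\phi^n$ of $M$ and put $q_m=\theta_m/c_n$. For $k\ge2$,
\[
\sigma_k=\sum_ma_mq_m^{k-2},\qquad\text{where }a_m=q_m^2\phi^m_i\phi^m_j .
\]
Since $\sum_m(\theta_m\phi^m_i)^2=n(M^2)_{ii}\le K^2$, the Cauchy--Schwarz
inequality gives $\sum_m|a_m|\le K^2/c_n^2$. Thus $\sigma_k\le C$, which with
\eqref{eq:poisson} proves \eqref{eq:crude}. Also $a_1=\phi_i\phi_j\le C$.

By Lemma~\ref{lem:gap} there is a fixed $\delta>0$ with $q_m\in[-1,1-\delta]$
for all $m\ge2$. Summing geometric series, we get
\[
\Bigl|\sum_{k\in I}(\sigma_k-\phi_i\phi_j)\Bigr|\le C
\qquad\text{for every finite interval }I\subset\mathbb N.
\]
The sequence $\pi_k$ is unimodal, so $\{k\in J:\pi_k>y\}$ is a finite interval
for each $y>0$. Therefore
\[
\Bigl|\sum_{k\in J}\pi_k(\sigma_k-\phi_i\phi_j)\Bigr|
=\Bigl|\int_0^{\max_k\pi_k}\sum_{k\in J:\,\pi_k>y}(\sigma_k-\phi_i\phi_j)\dd y\Bigr|
\le C\max_k\pi_k\le Ct^{-1/2},
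\]
by Stirling's formula. This proves \eqref{eq:density}. Integrating it with
$J=\mathbb N$ gives \eqref{eq:sharp}.
\end{proof}

\section{Embedding the branching process into the graph}\label{sec:embed}

Fix $r\ge1$. Let $D$ be the set of vertices at graph distance less than $r$
from $\{u,v\}$. Let $F$ be the weighted graph formed by the roots $u,v$ and
all edges that meet $D$. Breadth-first search finds $F$ by examining only the
pairs that meet $D$. Hence, given $F$, the variables $X_{ij}$ with
$i,j\notin D$ are independent and have their original laws.

By Lemma~\ref{lem:gap} we can choose $\delta_n\to0$ so that all but $o(n)$
vertices $i$ satisfy $|d_i-c|+|\phi_i-1|\le\delta_n$. Call these vertices
\emph{regular}.

\begin{lemma}[Coupling of $r$ generations]\label{lem:couple}
We can couple $F$ with two independent copies of the weighted Galton--Watson
tree so that whp all vertices of $F$ are regular, and $F$ consists of two
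disjoint trees, rooted at $u$ and $v$, which agree with the two copies up to
generation $r$.
\end{lemma}

\begin{proof}
The row sums of $M$ are at most $K$, so a given vertex lies in $F$ with
probability at most $\frac2n\sum_{k=0}^rK^k$. Thus the number of vertices of
$F$ has bounded expectation, and whp they are all regular. Also $u\ne v$ whp.

Suppose that the search has seen at most $N$ vertices and now examines a
regular vertex. It finds a new edge to a vertex already seen with probability
at most $NK/n$. The number of new neighbors is a sum of independent indicators
with means $p_j\le K/n$. By Le Cam's inequality it can be coupled with a
$\Poi(c)$ variable, with failure probability at most
\[
\sum_jp_j^2+\Bigl|\sum_jp_j-c\Bigr|\le K^2/n+\delta_n+NK/n .
\]
The new edges have independent $\Exp(1)$ weights. Sum these errors over at
most $N$ steps, then let $n\to\infty$ and $N\to\infty$.
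\end{proof}

\section{Connecting the two trees}\label{sec:connect}

Fix $r\ge1$, $N\ge1$ and a bounded rectangle $R=(z_1,z_2]\times(s_1,s_2]$.
Call $F$ \emph{good} if it consists of two disjoint trees rooted at $u$ and
$v$, has total weight at most $N$, and has at most $N$ vertices, all regular.
Throughout this section we condition on a good $F$. The terms $o(1)$ may
depend on $r$, $N$ and $R$, but are uniform in everything else. The constants
$C$ may depend on $R$, but \emph{not on $r$ or $N$}.

Let $A$ and $B$ be the $r$-th generations of the trees of $u$ and $v$. They
are the vertices of $F$ outside $D$. Let $\tau_i$ be the weight of the tree
path from $i\in F$ to its root, and put
\[
\alpha=\sum_{a\in A}e^{-\la\tau_a},\qquad
\beta=\sum_{b\in B}e^{-\la\tau_b},\qquad
\eta=\max_{i\in A\cup B}e^{-\la\tau_i},\qquad
\ell=\frac{\log n}{\la_n}.
\]
Let $J$ be the interval of integers $k$ with
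$(k+2r-c_n\ell)/\sqrt{c_n\ell}\in(z_1,z_2]$.

A \emph{bridge} is a path $\gamma$ from some $a\in A$ to some $b\in B$, with
length $k\in J$ and with no interior vertex in $F$. Adding the two tree paths
gives a path $\bar\gamma$ from $u$ to $v$ with $k+2r$ edges. For
$s\in(s_1,s_2]$ we have
\begin{equation}\label{eq:t}
w(\bar\gamma)=\ell+s\quad\Longleftrightarrow\quad
w(\gamma)=t:=\ell+s-\tau_a-\tau_b .
\end{equation}
If this holds and $\bar\gamma$ is the shortest path, then $\Xi_n(\la_n)\in R$.

\begin{lemma}[Density of bridges]\label{lem:bridges}
For $s\in(s_1,s_2]$, the densities of $w(\bar\gamma)$ at $\ell+s$, summed over
all bridges $\gamma$, equal
\[
\bigl(\Phi(z_2)-\Phi(z_1)\bigr)\,c\alpha\beta e^{\la s}+o(1).
\]
\end{lemma}

\begin{proof}
Fix $a\in A$ and $b\in B$, and let $t$ be as in \eqref{eq:t}. Then $t-\ell$ is
bounded and $e^{\la_n\ell}=n$. So \eqref{eq:density} and the central limit
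theorem for the Poisson law give
\[
g^J_{ab}(t)=\bigl(\Phi(z_2)-\Phi(z_1)\bigr)\,ce^{\la(s-\tau_a-\tau_b)}+o(1).
\]
If a walk from $a$ to $b$ of length $k\in J$ is not a bridge, then an interior
vertex lies in $F$ or two interior vertices coincide. Cut the walk at these
positions and apply \eqref{eq:crude} to the two or three pieces. The sum of
$p(\gamma)$ over such walks is then at most
\[
kN\,\frac{C^2c_n^k}{n^2}+k^2n\,\frac{C^3c_n^k}{n^3}=o(1)\,\frac{c_n^k}{n},
\]
because $k=O(\log n)$. As in \eqref{eq:poisson}, they contribute
$o(e^{\la_nt}/n)=o(1)$ to $g^J_{ab}(t)$. Now sum over $a$ and $b$.
\end{proof}

The next lemma is the main step. It uses Harris' inequality \cite{Har}: if
finitely many events are all increasing in a finite family of independent
variables, then the probability of their intersection is at least the product
of their probabilities.

\begin{lemma}[Probability that a bridge is optimal]\label{lem:optimal}
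For every bridge $\gamma$ and every $s\in(s_1,s_2]$,
\[
\Pv\bigl(\bar\gamma\text{ is a shortest path}\bigm|F,\ w(\bar\gamma)=\ell+s\bigr)
\ge\exp\Bigl(-\frac c\la\alpha\beta e^{\la s}\Bigr)-C(1+\alpha+\beta)\eta-o(1).
\]
\end{lemma}

\begin{proof}
Let $\gamma=(\gamma_0,\dots,\gamma_k)$ run from $a$ to $b$. At first we
condition on all its edge weights. Let $0=t_0<t_1<\dots<t_k=t$ be their
partial sums.

\emph{Step 1: a certificate of optimality.} On the tree $\Gamma=F\cup\gamma$
define
\[
f(i)=\begin{cases}
\tau_i&\text{if $i$ is in the tree of $u$},\\
\tau_a+t_m&\text{if }i=\gamma_m,\\
\ell+s-\tau_i&\text{if $i$ is in the tree of $v$}.
\end{cases}
\]
The cases agree at $a$ and $b$. Across each edge of $\Gamma$, the function $f$
changes by plus or minus the weight of that edge. Let
$U=A\cup B\cup\{\gamma_1,\dots,\gamma_{k-1}\}$ be the set of vertices of
$\Gamma$ outside $D$. A \emph{detour} is a path from some $i\in U$ to some
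$j\in U$ that avoids $D$ and uses no edge of $\gamma$. It is a \emph{shortcut}
if its weight is less than $f(j)-f(i)$.

Every edge of the graph that meets $D$ belongs to $\Gamma$. So any path of the
graph from $u$ to $v$ splits into edges of $\Gamma$ and detours, the latter
being its maximal runs of edges outside $\Gamma$. If there is no shortcut,
each piece weighs at least the increment of $f$ along it. The whole path then
weighs at least $f(v)-f(u)=\ell+s$, and $\bar\gamma$ is a shortest path.

\emph{Step 2: Harris' inequality.} The event that a given detour is not a
shortcut is increasing in the independent variables $X_{ij}$ not yet
conditioned on. It fails with probability at most $K/n$, since a shortcut
needs its first edge to be present. Using $1-x\ge e^{-x/(1-x)}$ for
$0\le x<1$, we obtain
\begin{equation}\label{eq:harris}
\Pv(\text{no shortcut}\mid F,t_1,\dots,t_k)\ge\exp\Bigl(-\frac{\Sigma}{1-K/n}\Bigr),
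\qquad\Sigma=\sum_{i,j\in U}V_{ij}\bigl(f(j)-f(i)\bigr).
\end{equation}

\emph{Step 3: the expected number of shortcuts.} Put $\bar f=\ell+s-f$. Then
\begin{equation}\label{eq:factor}
\frac1n\,e^{\la_n(f(j)-f(i))}=e^{\la_ns}\,e^{-\la_nf(i)}\,e^{-\la_n\bar f(j)} .
\end{equation}
Since $f=\tau$ on $A$ and $\bar f=\tau$ on $B$, \eqref{eq:sharp} shows that
the pairs $(i,j)\in A\times B$ contribute
$\frac c\la\alpha\beta e^{\la s}+o(1)$ to $\Sigma$. For the other pairs, let
\[
\zeta=\sum_{m=1}^{k-1}\bigl(e^{-\la_nf(\gamma_m)}+e^{-\la_n\bar f(\gamma_m)}\bigr)
=\sum_{m=1}^{k-1}\bigl(e^{-\la_n(\tau_a+t_m)}+e^{-\la_n(\tau_b+t-t_m)}\bigr).
\]
The sum of $e^{-\la_nf}$ over $A$ is $\alpha+o(1)$. Its sum over
$U\setminus A$ is at most $\zeta+o(1)$, because $f\ge\ell+s_1-N$ on $B$.
Likewise, the sum of $e^{-\la_n\bar f}$ is $\beta+o(1)$ over $B$ and at most
$\zeta+o(1)$ over $U\setminus B$. If $\zeta\le1$, then by \eqref{eq:crude} and
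\eqref{eq:factor} the pairs outside $A\times B$ contribute at most
$C(\alpha\zeta+\zeta\beta+\zeta^2)+o(1)$. Hence
\[
\Sigma\le\frac c\la\alpha\beta e^{\la s}+C(1+\alpha+\beta)\zeta+o(1).
\]
Insert this in \eqref{eq:harris} and use $e^{-x-y}\ge e^{-x}-y$ for $x,y\ge0$:
\begin{equation}\label{eq:nosc}
\Pv(\text{no shortcut}\mid F,t_1,\dots,t_k)
\ge\exp\Bigl(-\frac c\la\alpha\beta e^{\la s}\Bigr)-C(1+\alpha+\beta)\zeta-o(1).
\end{equation}
Taking $C\ge1$ makes \eqref{eq:nosc} trivially true for $\zeta>1$ as well.

\emph{Step 4: averaging.} Given $t_k=t$, the points $t_1,\dots,t_{k-1}$ are
distributed as $k-1$ independent uniform points of $(0,t)$, put in order.
Since $k/t=c+o(1)$,
\[
\Ev[\zeta\mid F,\ t_k=t]\le\bigl(e^{-\la_n\tau_a}+e^{-\la_n\tau_b}\bigr)\frac{k-1}{\la_nt}
\le\frac{2c}{\la}\,\eta+o(1).
\]
Averaging \eqref{eq:nosc} over $t_1,\dots,t_{k-1}$ finishes the proof.
\end{proof}

For $y\ge0$ put
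\[
\Psi(y)=\bigl(\Phi(z_2)-\Phi(z_1)\bigr)
\int_{s_1}^{s_2}cye^{\la s}\exp\Bigl(-\frac c\la ye^{\la s}\Bigr)\dd s .
\]

\begin{proposition}[Lower bound]\label{prop:lower}
Uniformly over good $F$,
\[
\Pv\bigl(u\conn v,\ \Xi_n(\la_n)\in R\bigm|F\bigr)
\ge\Psi(\alpha\beta)-C\alpha\beta(1+\alpha+\beta)\eta-o(1).
\]
\end{proposition}

\begin{proof}
For each bridge $\gamma$, consider the event that $\bar\gamma$ is a shortest
path and $w(\bar\gamma)-\ell\in(s_1,s_2]$. The shortest path is a.s.\ unique,
so up to null sets these events are disjoint and contained in the event on the
left. Compute the probability of each by conditioning on $w(\bar\gamma)$ and
apply Lemma~\ref{lem:optimal}. Then sum over $\gamma$ with
Lemma~\ref{lem:bridges}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}(i): deterministic types}

We know from Lemma~\ref{lem:gap} that $\la_n\to\la$. Define a measure on
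$\R^2$ by $Q_n(\cdot)=\Pv(u\conn v,\ \Xi_n(\la_n)\in\cdot\,)$, and let primes
refer to an independent copy of the branching process. Average
Proposition~\ref{prop:lower} over $F$ using Lemma~\ref{lem:couple}. Letting
$n\to\infty$ and then $N\to\infty$ gives, for every $r$,
\[
\liminf_nQ_n(R)\ge
\Ev\Bigl[\bigl(\Psi(W_rW_r')-CW_rW_r'(1+W_r+W_r')\max\{\eta_r,\eta_r'\}\bigr)^+\Bigr].
\]
The function $\Psi$ is continuous and $\Psi(0)=0$. For $y>0$, definition
\eqref{eq:L} gives $\Psi(y)=\Pv((Z,L)\in R\mid\hat W\hat W'=y)$. Let
$r\to\infty$. By Lemma~\ref{lem:bp} and Fatou's lemma,
\[
\liminf_nQ_n(R)\ge\Ev\Psi(WW')=\rho^2\,\Pv\bigl((Z,L)\in R\bigr).
\]
Every open set $O\subseteq\R^2$ is a countable disjoint union of such
rectangles, so
\begin{equation}\label{eq:open}
\liminf_nQ_n(O)\ge\rho^2\,\Pv\bigl((Z,L)\in O\bigr).
\end{equation}

On the other hand, if $F$ consists of two disjoint trees and one of them dies
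out before generation $r$, then $u$ and $v$ are not connected. By
Lemma~\ref{lem:couple},
\[
\limsup_n\Pv(u\conn v)\le\lim_{r\to\infty}\Pv(\CZ_r\ne\emptyset)^2=\rho^2 .
\]
With \eqref{eq:open} for $O=\R^2$, this shows that $\Pv(u\conn v)\to\rho^2$.
Dividing \eqref{eq:open} by this limit, we get
\[
\liminf_n\Pv\bigl(\Xi_n(\la_n)\in O\bigm|u\conn v\bigr)\ge\Pv\bigl((Z,L)\in O\bigr)
\]
for every open $O$. By the portmanteau theorem \cite[Theorem 2.1]{Bil}, this
is the required convergence in distribution. \qed

\subsection{Proof of Theorem \ref{thm:main}(i): random types}\label{sub:random}

Weak convergence on $\CS$ is metrizable, so every subsequence has a further
subsequence along which $\nu_n\to\mu$ a.s. Along it, the deterministic case
applies conditionally on the types. Hence $\la_n\toinp\la$, and for every
bounded continuous $\psi$,
\begin{equation}\label{eq:quenched}
\Ev\bigl[\psi(\Xi_n(\la_n))\one_{\{u\conn v\}}\bigm|x_1,\dots,x_n\bigr]
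\toinp\rho^2\,\Ev\psi(Z,L).
\end{equation}
Taking expectations gives $\Pv(u\conn v)\to\rho^2$ and part (i). \qed

\subsection{Proof of Theorem \ref{thm:main}(ii) and (iii): the centering}

Put $\Delta_n=(\la_n^{-1}-\la^{-1})\log n$, with $\Delta_n=0$ if $\la_n\le0$.
Condition \eqref{eq:rate} is equivalent to $\Delta_n\toinp0$. Replacing
$\la_n$ by $\la$ moves both centerings by $\Delta_n$ and multiplies the scale
of the hopcount by a factor tending to $1$ in probability. So \eqref{eq:rate}
is sufficient.

Conversely, $\Delta_n$ is a function of the types, so \eqref{eq:quenched}
gives, for real $\xi$,
\[
\Ev\bigl[e^{\mathrm i\xi(\CP_n-\la^{-1}\log n)}\bigm|u\conn v\bigr]
=\Ev e^{\mathrm i\xi L}\;\Ev e^{\mathrm i\xi\Delta_n}+o(1).
\]
If the left side tends to $\Ev e^{\mathrm i\xi L}$, then
$\Ev e^{\mathrm i\xi\Delta_n}\to1$ for all $\xi$ near $0$. This implies
$\Delta_n\toinp0$ and proves (ii).

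For (iii), the largest eigenvalue of a nonnegative matrix lies between its
least and greatest row sums. Thus $|\la_n-\la|\le\max_i|d_i-c|$. For i.i.d.\
types, apply Hoeffding's inequality to $d_i=\frac1n\sum_j\kappa(x_i,x_j)$
conditionally on $x_i$. With \eqref{eq:hom} and a union bound, it gives
$\max_i|d_i-c|\le n^{-1/3}$ whp. For finitely many types of positive mass,
\eqref{eq:hom} holds for every type, so
$\max_i|d_i-c|\le K\sum_{x\in\CS}|\nu_n\{x\}-\mu\{x\}|$. In both cases
\eqref{eq:rate} follows. \qed

\end{document}
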